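# Winning without observing payoffs: a short proof without the ellipsoid method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blum and Dutz showed that a player who never sees a payoff can win nearly every round of an unknown symmetric game against each of seven biased opponents. We give a short, self-contained proof for all seven, with bounds at least as good and with polynomial time per move. We predict Follow-the-Leader by counting dimensions. We simulate the Highest-Average-Payoff opponent exactly, because its switches reveal its state. None of our bounds depends on the number of rounds.

## 1. The theorem

### Model

The actions are $1,\dots,n$. The game is a skew-symmetric matrix $M$ with entries in $\{-1,0,1\}$, and $j$ *beats* $a$ if $M_{ja}=1$. Every action is beaten by some action, which forces $n\ge3$.

In round $t$ we play $x_t$, while the opponent plays $y_t$ and receives $M_{y_tx_t}$. We then see $y_t$, but we never see $M$ or any payoff. A *miss* is a round that we do not win.

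The opponent has a fixed order on the actions, unknown to us, which it uses to break all ties between choices. It follows one of these rules, and we know which.

- **Myopic:** play a best response to our last action.
- **Gambler's Fallacy:** play a best response to our least played action.
- **Win-Stay, Lose-Shift:** repeat the action after a win, and move cyclically to the next action in the order after a loss. After a tie, the *tie-shift* variant moves and the *tie-stay* variant repeats.
- **Follow-the-Leader:** play the action with the highest total payoff against all our past moves. The *limited-history* variant uses only our last $r$ moves, for a known $r\ge1$.
- **Highest Average Payoff:** play the action with the highest average payoff over the rounds in which the opponent used it. Unplayed actions have average $0$.

All opponents except the gambler open with the first action in their order.

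**Theorem.** Against each opponent there is a deterministic strategy whose misses, over the entire infinite game, are bounded as in the last column below. Move $t$ is computed in time polynomial in $n$ and $\log t$ (and $\log r$, where present).

| Opponent | Blum–Dutz [1], over $T$ rounds | This paper |
|---|---|---|
| Follow-the-Leader | $O(3^n+n^4\log(nT))$ | $3^n+n^4$ |
| Highest Average Payoff | $O(4^{n-1}+n^4\log(nT))$ | $(n+1)2^{n+2}+n^2$ |
| Myopic | only in the first $n+1$ rounds | the same |
| Gambler's Fallacy | only in the first $3n-1$ rounds | only in the first $2n$ rounds |
| Tie-shift | $2n^2-2n+1$ | $n^2+n$ |
| Tie-stay | $n^2-n+2$ | $n^2-n+1$ |
| Limited history | $O(nr+n^4\log(nr))$ | the same |

Since $n\ge3$, each bound in the last column implies its neighbour. We do not need the further assumption in [1] that every action beats some action.

### Previous work and what is new

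Feldman, Kalai and Tennenholtz [2] introduced play without observed payoffs. The main result of Blum and Dutz [1] is the middle column, stated there as seven theorems. I know of no other proof of it. The later paper [3] studies a different objective, maximizing payoff against count-based learners. The general mistake bounds for predicting an optimizer in [4] grow at least linearly in $T$ or $r$ when applied here.

For both versions of Follow-the-Leader and for Highest Average Payoff, [1] predicts by running the ellipsoid method on the unknown matrix. This requires the convergence theorem for that method, perturbations of $M$ that depend on $T$ or $r$, and estimates of inscribed balls. The alternative offered in [1], the halving algorithm, takes exponential time per move.

Our proof needs none of these tools. It uses the fact that *the opponent changes action only at a near-tie*.

- For Follow-the-Leader, a near-tie is an exact quadratic equation. Each wrong prediction then lowers the dimension of a vector space (§2).
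- For Highest Average Payoff, a near-tie determines the exact total of the abandoned action. No prediction algorithm is needed (§3).
- With limited history, the same dimension count gives $nr+O(n^6)$ misses. A short perceptron argument recovers the exponent $4$ (§5).

The four easy opponents are treated in §4, with one lookup rule for both Win-Stay variants.

Call $b(a)$ a *counter* to $a$ if it beats $a$. Once we have a counter to every action, we win whenever we predict correctly. This plan is from [1]. So are the myopic strategy and, up to small changes, the schedules for finding counters. We reprove everything we use.

## 2. Follow-the-Leader

**Finding counters.** For $a=1,\dots,n$, play $a$ for $3^{a-1}$ rounds. If $h$ rounds precede this block, its length is $2h+1$. After the block, an action that beats $a$ has score at least $h+1$, and any other action has score at most $h$. So the opponent's next move is a counter to $a$. We have all counters after $(3^n+1)/2$ rounds.

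It remains to prove the following.

**Lemma 1.** Whatever we play, we can predict Follow-the-Leader from round 2 onward with at most $n^4$ errors.

*Proof.* Let $c\in\mathbb Z^n$ count our past moves, and let $\pi(j)\in\{1,\dots,n\}$ be the position of $j$ in the opponent's order. Put
$$f_j(c)=n\sum_a M_{ja}c_a-\pi(j).$$
These integers are distinct modulo $n$, and the opponent plays the $j$ with the largest one.

Let $i$ be its previous action and $y$ its current one. One round ago we had $f_y\le f_i$, and each has since changed by at most $n$. Hence
$$0\le f_y(c)-f_i(c)\le 2n. \tag{1}$$

For $j\ne k$, the values of $f_j-f_k$ lie in one residue class modulo $n$. That class has exactly two members $\rho,\rho+n$ in $(0,2n]$. So the polynomial
$$q_{jk}=(f_j-f_k-\rho)(f_j-f_k-\rho-n)$$
has degree at most two, and for every $c\in\mathbb Z^n$,
$$q_{jk}(c)=0\iff 0<f_j(c)-f_k(c)\le 2n. \tag{2}$$

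We do not know $q_{jk}$, but we maintain a vector space $Q_{jk}$ that contains it. Initially $Q_{jk}$ consists of all rational polynomials of degree at most two in $n$ variables. Each round proceeds as follows.

> **Predict.** Start with $p=i$. While there is a $j\ne p$ such that every polynomial in $Q_{jp}$ vanishes at $c$, replace $p$ by $j$. Predict the final $p$.
>
> **Update.** If $y\ne p$, replace $Q_{yp}$ by its subspace of polynomials vanishing at $c$.

By (2), each replacement of $p$ increases $f_p(c)$. So the loop stops within $n$ steps, with $f_p(c)\ge f_i(c)$. If $y\ne p$, then by (1),
$$0<f_y(c)-f_p(c)\le f_y(c)-f_i(c)\le2n .$$
Thus $q_{yp}(c)=0$, and the update keeps $q_{yp}$ in $Q_{yp}$. The update also lowers $\dim Q_{yp}$, since otherwise the loop would not have stopped at $p$. The number of errors is therefore at most the initial total dimension,
$$n(n-1)\binom{n+2}{2}\le n^4. \qquad\square$$

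To implement the predictor, store the points at which each $Q_{jk}$ was updated. The test in the loop asks whether the vector of monomials of degree at most two at $c$ lies in the span of the corresponding vectors at the stored points. This is Gaussian elimination on a matrix with $O(n^2)$ rows and columns and integer entries at most $t^2$.

The predictor combines three known ideas: exploiting consecutive examples that differ in one coordinate [5], the closure algorithm for subspaces [6], and encoding a bounded integer error by a vanishing polynomial [7].

## 3. Highest Average Payoff

A *run* is a maximal stretch of rounds in which the opponent plays one action. The *total* of an action is the sum of the payoffs the opponent has received with it.

**Lemma 2.** If a run on $j$ ends, then we won its last round. On seeing the switch, we can compute the total of $j$.

*Proof.* During any run, all other actions have average at most $0$. This holds initially, and it persists because an action is abandoned only for one with at least as high an average.

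A payoff of $0$ or $1$ leaves the average of $j$ either positive or no smaller than before, so it cannot end the run. Hence the last payoff was $-1$, and one more point would have kept the opponent on $j$. The total of $j$ is therefore *the largest integer total with which $j$ would not have been chosen again*.

We can compute this integer. We know how often each action was played, and we know the other totals by induction. We also know how ties with $j$ are broken: unplayed actions all have average $0$, so actions make their first appearances in the opponent's order. $\square$

**Finding counters.** At first the opponent goes through its order, leaving each action exactly when its total reaches $-1$. This is because earlier actions have negative averages, while later ones have average $0$ and lose ties. Only the last action in the order might be kept longer. We prevent this by padding an earlier action with ties.

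Let $K=2^{n+2}$. Play action $1$ until the opponent plays some action $g$ twice in a row. This $g$ is the first action in its order that $1$ does not beat. There are at least two such actions, namely $1$ and a counter to $1$. So $g$ is not last, and we have used at most $n$ rounds. Now play $g$ for $K$ rounds, all of them ties. When $g$ is later abandoned, its average will exceed $-1/K$.

Next play a *sweep*: action $a$ for $2^{a+1}$ rounds, for $a=1,\dots,n$. Restart the sweep after each observed switch, and stop once we have seen $n$ switches since the start of the game. A full sweep has $K-4$ rounds.

When a sweep starts, the opponent's latest action $j$ has total at most $2$. Suppose $a$ beats $j$. If the run lasted through block $a$, the total would be at most
$$2+(2^{a+1}-4)-2^{a+1}=-2.$$
So the total reaches $-1$ before the last round of that block. If $j$ is not last in the order, this ends the run. If $j$ is last, it has been played fewer than $K$ times. Its average is then below $-1/K$, hence below that of $g$, and again the run ends.

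Thus within $n+K+n(K-4)\le(n+1)K$ rounds we see a run end on every action. We now know the opponent's order, and Lemma 2 gives all counters.

**Winning.** Now play $b(y_{t-1})$ in each round $t$. We win every round of a run except possibly its first, so if some run never ends we are done.

When a run ends, Lemma 2 gives the action's total before and after it. From these we deduce the payoff of the run's first round, which is an entry of $M$. There are only $n^2$ entries. So one of the runs numbered $n+1,\dots,n+n^2+1$ opens with a pair of actions whose payoff we already know.

After that opening round we know every current total. From then on we compute the opponent's move, play its counter, and subtract $1$ from that move's total. This keeps our information exact, so we win forever. The opening round of run $n+1$ was counted above, so there are at most $n^2$ further misses. $\square$

## 4. The four easy opponents

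**Myopic.** Play $1,\dots,n$ and then any action, and set $b(a)=y_{a+1}$. In every round $t\ge n+2$ the opponent plays $b(x_{t-1})$, and we win with $b(b(x_{t-1}))$. $\square$

**Gambler's Fallacy.** In round 1 all actions are least played. The opponent targets one of them, $z$, and plays an action $y$ that beats it. Play every action once, then every action once more with $y$ last. In round $2n$ our unique least played action is $y$, so the opponent reveals a counter $w$ to $y$. Since $y$ beats $z$, we have $w\ne z$.

Now play $w$ forever. The action $z$ remains among our least played actions, so the fixed order makes the same choice as in round 1. The opponent plays $y$ forever and loses. $\square$

**Win-Stay, Lose-Shift.** In both variants, $y_{t+1}$ is a function of the pair $(x_t,y_t)$. Call a round *new* if its pair has not occurred before. There are at most $n^2$ new rounds. Once we have all counters, we use the *lookup rule*: if the last pair has occurred before, counter the move that followed it then, and otherwise play anything. Under this rule every miss directly follows a new round.

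*Tie-shift.* For each $a$ in turn, play $a$ until the opponent plays the same action against it twice in a row. The opponent cycles until it beats $a$ and then stays, so this action is a counter to $a$. In each of these $n$ blocks, every round but the last is new.

Then use the lookup rule. If the blocks contain $P$ new rounds, the number of misses is at most $(P+n)+(n^2-P)=n^2+n$. $\square$

*Tie-stay.* Play $1,\dots,n$ cyclically until we have seen $n$ switches. A run ends exactly when we win, so each run ends within $n$ rounds, and the first $n$ runs give all counters. Say these runs occupy $P$ rounds. All of these rounds are new, and we win $n$ of them.

We see the last switch in round $P+1$ and use the lookup rule afterwards. The number of misses is at most $(P-n)+1+(n^2-P)=n^2-n+1$. $\square$

## 5. Limited history

Play each action for $r$ consecutive rounds. The opponent's move after each block is a counter to that action, so $nr+1$ rounds give all counters.

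Use the notation of §2, with $c$ now counting our last $r$ moves. Each $f_j$ changes by at most $2n$ per round, so (1) holds with $4n$ in place of $2n$. The proof of Lemma 1, with four factors in $q_{jk}$, already gives $O(n^6)$ errors. For the stated bound we use the perceptron argument [8] in a changing norm, as in [9]. The point is to build the norm from near-ties only.

Let $d=n^2+n$, and let $u\in\mathbb Z^d$ list the coefficients of $f_1,\dots,f_n$, each of absolute value at most $n$. In each round,
$$f_j(c)-f_i(c)=u\cdot z_j$$
for known integer vectors $z_j$. Here $z_i=0$, and every other $z_j$ has $(c,1)$ in block $j$, has $-(c,1)$ in block $i$, and is zero elsewhere. Thus
$$z_j\cdot z_j\le4r^2,\qquad 0\le u\cdot z_y\le4n,\qquad u\cdot(z_y-z_j)\ge1\quad(j\ne y). \tag{3}$$

Start with $A=I_d$ and $v=0$, and write $\|z\|^2=z^\top A^{-1}z$ for the current $A$.

> **Predict** an action $p$ maximizing $v^\top A^{-1}z_p$ among those with $\|z_p\|\le1$. The action $i$ always qualifies.
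>
> **Update** only when $y\ne p$. If $\|z_y\|>1$, add $z_yz_y^\top$ to $A$. Otherwise add $z_y-z_p$ to $v$.

Suppose that so far $A$ has been updated $k$ times and $v$ has been updated $m$ times.

Each update of $A$ multiplies its determinant by $1+\|z_y\|^2>2$. By (3), its eigenvalues are at most $1+4r^2k$. So $2^{k/d}\le1+4r^2k$, which gives $k=O(d\log(dr))$. Also by (3),
$$u^\top Au\le n^2d+16n^2k.$$

Updates of $A$ do not increase $\|v\|$. At an update of $v$, both $y$ and $p$ qualified, so $v^\top A^{-1}(z_y-z_p)\le0$ and $\|z_y-z_p\|\le2$. Hence $\|v\|^2$ grows by at most $4$, while by (3), $u\cdot v$ grows by at least $1$. By Cauchy–Schwarz,
$$m^2\le(u\cdot v)^2\le(u^\top Au)\,\|v\|^2\le 4m\,n^2(d+16k).$$
The number of errors is therefore $k+m=O(n^4\log(nr))$.

The entries of $A$ and $v$ are integers of magnitude polynomial in $n$ and $r$, so each move can be computed exactly in time polynomial in $n$ and $\log r$. This completes the proof of the theorem. $\square$
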